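# The Cost of Pilots over Block-Fading Channels: Converse Bounds for Arbitrary Codebooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pilot-assisted transmission (PAT) over a Rayleigh block-fading channel when the receiver uses its channel estimate in a scaled nearest-neighbor (SNN) decoder. Existing analyses give rates achievable with particular random codebooks. We prove converse bounds that hold for every codebook. At every SNR, PAT falls short of the noncoherent capacity by an amount of order $n_c^{-1/2}$, where $n_c$ is the coherence length, and we determine the leading constant to within a factor of $1.45$. For packets of $n$ symbols, a small error probability and the best number of diversity branches, the backoff of PAT from the coherent capacity is of order $n^{-1/4}$. That of noncoherent transmission is $O((n^{-1}\log n)^{1/3})$. We also determine the PAT capacity to first order at low SNR and up to a vanishing term at high SNR. At high SNR, a suitable codebook makes SNN decoding as good as optimal decoding.

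## I. Introduction

A receiver of sporadic short packets has no prior knowledge of the fading. In practice it estimates the fading from pilot symbols and then decodes as if the estimate were exact. The alternative is noncoherent transmission, which uses no pilots but needs a more complex decoder.

Östman, Durisi, Ström, Coşkun and Liva [1] compared the two approaches at finite blocklength and found the noncoherent one more efficient. Their comparison is between two achievability bounds. As they point out, no tight converse for PAT was known, even asymptotically.

The distinction matters because the SNN decoder is mismatched, and structured codebooks can outperform random ones under mismatched decoding. The observed loss might therefore be due to the codebook alone. In this paper we show that it is due to the receiver when the coherence blocks are long. At high SNR, most of it is due to the codebook.

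### A. Prior Art

*Noncoherent block fading.* The high-SNR capacity was found in [2], [3]. Finite-blocklength bounds based on the tools of [4] are given in [1], and high-SNR normal approximations in [5], [6].

*Pilot-assisted transmission.* With Gaussian codebooks and SNN decoding, the estimation error acts as additional noise [7], [8]. Optimal training for the resulting rate is studied in [9]. Jindal and Lozano [10] showed that this rate approaches the coherent capacity as $n_c^{-1/2}$, and [11] quantifies the gain from joint processing of pilots and data. Pre-logs are studied in [12] and more general metrics in [13], [14]. These results concern specific ensembles. They do not limit what the receiver can achieve with other codes.

*Converses for mismatched decoding.* No single-letter formula for the mismatch capacity is known [15]. The upper bounds in [16], [17] pass to an auxiliary channel on which decoding must also succeed. The bound in [18] uses a genie to produce competing codewords. A multiletter formula for stochastic decoders appears in [19]. To our knowledge, none of these has been shown to determine the cost of pilots.

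### B. Contributions

We first prove a nonasymptotic converse (Theorem 1), which follows the auxiliary-channel idea of [16], [17]. It shows that the part of the signal received through the estimation error is useless to an SNN decoder. This bound is tight at low SNR.

Our main converse (Theorem 2) shows that this part of the signal also acts as noise, whatever the codebook. Like [18], it exhibits a competing codeword. We obtain the competitor by coupling two transmissions, one over the true channel and one over the estimated channel. The proof uses the I-MMSE relation [20], a flow along the score function as in [21], and the innovations process that underlies stochastic localization [22].

These converses show that the square-root law of [10] holds for all codebooks (Theorem 3). They also give the optimal diversity order for short packets (Theorem 4).

Finally, we find the PAT capacity at high SNR (Theorem 5). The code combines Lapidoth's separate coding of parallel channels [23] with refined superposition coding [24]. The converse uses duality [25].

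*Notation.* Logarithms are natural, $\langle u,v\rangle=\operatorname{Re}(u^{\mathsf H}v)$, $|u|$ is the Euclidean norm, and $\gamma_{\mathrm E}$ is Euler's constant. A gain vector $h\in\mathbb C^\ell$ acts blockwise: $hx=(h_1x_1,\dots,h_\ell x_\ell)$. Operations on gain vectors are entrywise.

## II. System Model

A packet occupies $\ell$ blocks of $n_c\ge2$ symbols, so $n=\ell n_c$. In block $k$,
$$Y_k=H_kx_k+W_k,\tag{1}$$
where the $H_k$ and the entries of the $W_k$ are independent $\mathcal{CN}(0,1)$. Neither terminal knows $H_k$.

In PAT, each block contains $n_p\ge1$ pilot symbols of total energy $E_p$ and $d=n_c-n_p$ data symbols. We then write $x_k,Y_k\in\mathbb C^d$ for the data parts. Let $\mu_k$ be the MMSE estimate of $H_k$ from the pilots. Then $\mu_k$ and $H_k-\mu_k$ are independent Gaussians with variances $r^2$ and $\sigma^2$, where
$$\sigma^2=\frac1{1+E_p},\qquad r^2=1-\sigma^2 .$$
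The SNN decoder outputs
$$\hat m=\arg\min_m\sum_{k=1}^\ell|Y_k-c\,\mu_kx_k(m)|^2,\tag{2}$$
with ties resolved in favor of the smallest index. The constant $c>0$ is arbitrary. The choice $c=1/r^2$ gives the maximum-likelihood estimate used in [1].

**Definition 1.** An $(\ell,n_c,M,\epsilon,\rho)$ PAT code consists of parameters $(n_p,E_p,c)$ and $M$ codewords, each satisfying
$$E_p+\frac1\ell\sum_{k=1}^\ell|x_k|^2\le n_c\rho,\tag{3}$$
such that (2) has average error probability at most $\epsilon$. Its rate is $(\log M)/n$.

The PAT capacity $C_{\rm pat}$ is the supremum, over $(n_p,E_p,c)$, of the rates achievable with $\epsilon\to0$ as $\ell\to\infty$. The noncoherent capacity $C_{\rm nc}$ is the Shannon capacity of (1) with average power $\rho$.

At finite blocklength we follow [1] and limit the energy of *each* block to $n_c\rho$. The corresponding maximum coding rates are $R^*_{\rm pat}$ and $R^*_{\rm nc}$.

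Let $\Theta$ be exponentially distributed with mean one. The coherent capacity and its logarithmic derivative are
$$C(\rho)=\mathbb E\log(1+\rho\Theta),\qquad \kappa(\rho)=\rho C'(\rho)=\mathbb E\frac{\rho\Theta}{1+\rho\Theta}=\mathbb E\frac{\rho}{(1+\rho\Theta)^2}.\tag{4}$$
The last equality is an integration by parts.

## III. Bounds on the Rate of Pilot-Assisted Transmission

### A. A Nonasymptotic Converse

**Theorem 1.** *If a codebook has error probability $\epsilon$ under (2), then it has error probability at most $2\epsilon$ on the coherent channel $Y_k=\mu_kx_k+W_k$. Consequently, for all $P\ge0$ and $\lambda\in\mathbb R$,*
$$\frac{e^\lambda}{M}\ge\Pr\Big\{\sum_{k=1}^\ell \jmath_k\le\lambda\Big\}-2\epsilon,\tag{5}$$
*where $X$ is a uniformly chosen codeword and*
$$\jmath_k=d\log(1+P|\mu_k|^2)+\frac{|\mu_kX_k+W_k|^2}{1+P|\mu_k|^2}-|W_k|^2 .$$

*Proof:* See Appendix B.

When $|x_k|^2=dP$, as in [1], the probability in (5) does not depend on the codebook. The first statement of the theorem also holds, with the same proof, for Rician fading and for multiple antennas. It covers every decoding metric that is affine in $Y$, with arbitrary dependence on the pilot observations.

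**Corollary 1.** *Let $\rho_*=(\sqrt{1+n_c\rho}-1)^2/n_c$. For all $\rho>0$ and $n_c\ge2$,*
$$(1-4\rho)\rho_*\le C_{\rm pat}\le C(\rho_*)\le\rho_* .$$

*Proof:* See Appendix B.

Hence $C_{\rm pat}/\rho_*\to1$ as $\rho\to0$, uniformly in $n_c$.

### B. The Estimation Error Acts as Noise for Every Codebook

With data power $P$, Theorem 1 limits the rate per data symbol to $C(r^2P)$. Gaussian codebooks with $c=1$ achieve [8], [10]
$$C\Big(\frac{r^2P}{1+\sigma^2P}\Big).\tag{6}$$
The term $\sigma^2P$ in the denominator is the main source of loss at moderate and high SNR. When the estimate is accurate, no codebook avoids a loss of this kind.

**Theorem 2.** *Fix a compact interval $\mathcal I\subset(0,\infty)$ and $\zeta>0$. There is a $\sigma_0>0$ such that the following holds for all $\sigma\le\sigma_0$, all $d\ge1$ and all $c>0$. Consider codebooks with $\ell\to\infty$ and vanishing error probability under (2). Suppose that every codeword satisfies $|x|^2\le\ell d\max\mathcal I$, and that the average power per data symbol lies in $\mathcal I$ and tends to $P$. Then*
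$$\limsup_{\ell\to\infty}\frac{\log M}{\ell d}\le C(r^2P)-\sigma^2\Big(\frac{P-\kappa(P)}4-\zeta\Big).$$

*Proof:* See Appendix C.

### C. PAT or Noncoherent?

Define
$$\underline K(\rho)=\sqrt{\kappa(\rho)\big(1+3\kappa(\rho)/\rho\big)},\qquad \overline K(\rho)=\sqrt{2\kappa(\rho)\big(2-\kappa(2\rho)\big)}.$$

**Theorem 3 (Square-root law).** *For every $\rho>0$, as $n_c\to\infty$,*
$$\frac{\underline K(\rho)-o(1)}{\sqrt{n_c}}\le C(\rho)-C_{\rm pat}\le\frac{\overline K(\rho)+o(1)}{\sqrt{n_c}},\tag{7}$$
*whereas $0\le C(\rho)-C_{\rm nc}=O(n_c^{-1}\log n_c)$. Hence (7) also holds for $C_{\rm nc}-C_{\rm pat}$. Moreover, $\overline K/\underline K<1.45$ for all $\rho$, and $\overline K/\underline K\to1$ as $\rho\to0$.*

*Proof:* See Appendix D.

The upper bound in (7) is achieved by the scheme of [1], with one pilot and shell codes. Thus, for long coherence blocks, no code design reduces the loss of that scheme by more than a factor of $1.45$.

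### D. Short Packets

**Theorem 4.** *For every $\rho>0$ there is an $\epsilon_0>0$ with the following property. For each $\epsilon\in(0,\epsilon_0]$ there are constants $K_1,K_2>0$ such that, whenever $n=\ell n_c$ is large enough,*
$$K_1\big(n_c^{-1/2}+\ell^{-1/2}\big)\le C(\rho)-R^*_{\rm pat}\le K_2\big(n_c^{-1/2}+\ell^{-1/2}\big),$$
$$C(\rho)-R^*_{\rm nc}\le K_2\big(n_c^{-1}\log n_c+\ell^{-1/2}\big).$$

*Proof:* See Appendix E.

The smallest backoff of PAT is therefore of order $n^{-1/4}$. This order is attained exactly when the number of diversity branches is of order $\sqrt n$. Noncoherent transmission with $n_c$ of order $(n\log^2n)^{1/3}$ has backoff $O((n^{-1}\log n)^{1/3})$.

### E. The PAT Capacity at High SNR

For $\lambda>0$, let
$$J_d(\lambda)=\int_0^1 d\,(1-b)^{d-1}\Big(\frac\lambda b\,e^{1-\lambda/b}\Big)^d\,\mathrm db,\qquad \Lambda_d=-\log\max_{\lambda>0}J_d(\lambda).$$
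Since $ye^{1-y}<1$ for $y\ne1$, we have $J_d<1$. By dominated convergence, $J_d$ is continuous and vanishes at $0$ and at $\infty$. Hence $\Lambda_d>0$.

**Theorem 5.** *Fix $n_c\ge2$ and let $d=n_c-1$. As $\rho\to\infty$,*
$$n_cC_{\rm pat}=d\log(n_c\rho)-d(1+\gamma_{\mathrm E})-\log d!-\Lambda_d+o(1).\tag{8}$$
*The same expansion holds if (2) is replaced by the optimal decoder.*

*Proof:* See Appendix F.

The expansion of $n_cC_{\rm nc}$ is (8) without $\Lambda_d$ [2], [3]. Pilots therefore cost exactly $\Lambda_d$ nats per block at high SNR, and SNN decoding costs nothing further. The codes that achieve (8) satisfy (3), but their energy varies from block to block.

By comparison, optimizing (6) gives a cost of $2d\log(1+\sqrt d)-d-\log d!$ nats per block, which grows as $2\sqrt d$. The true cost is much smaller. Taking $\lambda=1/d$ and keeping only the range $|\lambda/b-1|\le d^{-1/2}$ in the integral gives $\Lambda_d\le\frac12\log d+O(1)$.

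## IV. Numerical Results

The table lists the coefficient of $n_c^{-1/2}$ in the backoff from $C(\rho)$, in nats. It is computed from $\kappa(\rho)=1-\rho^{-1}e^{1/\rho}E_1(1/\rho)$, where $E_1$ is the exponential integral.

| $\rho$ | 0.1 | 1 | 4 | 10 | $\to\infty$ |
|---|---|---|---|---|---|
| Converse from Corollary 1, $2\kappa/\sqrt\rho$ | 0.53 | 0.81 | 0.66 | 0.51 | 0 |
| Converse $\underline K$ | 0.55 | 0.94 | 1.00 | 0.99 | 1 |
| Shell codes, $\overline K$ | 0.56 | 1.09 | 1.28 | 1.34 | 1.41 |
| Gaussian codebooks [10], $2\kappa\sqrt{1+1/\rho}$ | 0.56 | 1.14 | 1.49 | 1.68 | 2 |

The first row vanishes at high SNR, so Theorem 2 is needed for a bound within a constant factor at all SNRs.

## V. Conclusion

For long coherence blocks, the advantage of noncoherent transmission observed in [1] holds against every PAT codebook. The cost of pilots follows a square-root law, with a constant close to that of shell codes. At high SNR and fixed coherence length, the right codebook removes the penalty of SNN decoding.

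We have not determined the exact constant in (7), nor $C_{\rm pat}$ at general finite $\rho$ and $n_c$. Theorems 1–4 do not restrict receivers that re-estimate the channel from the data.

## Appendix

### A. Auxiliary Lemmas

Let $X$ be uniform on a finite codebook in $\mathbb C^N$, where $N=\ell d$ and $\mathbb E|X|^2=NP$. For random vectors in $\mathbb C^N$, write $(U,V)=\mathbb E\langle U,V\rangle/N$ and $\|U\|^2=(U,U)$.

Let $F=(F_1,\dots,F_\ell)$ have i.i.d. entries, and let $h_k\sim\mathcal{CN}(0,r^2)$ be a fixed function of $F_k$. Let $B$ be a standard complex Brownian motion, with $X$, $F$ and $B$ independent. Put
$$Z_s=s\,hX+B_s,\qquad m_s(h,z)=\mathbb E[X\mid h,Z_s=z],\qquad T=P|h|^2,\qquad\gamma_s=\frac T{1+sT},$$
$$f_s=m_s(h,Z_s)-\frac{Ph^*Z_s}{1+sT},\qquad e_s=hf_s .$$
Thus $\mathbb E[hX\mid F,Z_s]=\gamma_sZ_s+e_s$, and $e_s$ is the nonlinear part of the estimate. Define the backoff
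$$\delta=C(r^2P)-I(X;Z_1\mid h)/N .$$

**Lemma 1.** *Let $w_k=w(F_k)$ be real with finite moments. Then*
$$\|hX-\gamma_sZ_s\|^2=\frac{\kappa(sr^2P)}s,\qquad\int_0^1\|e_s\|^2\,\mathrm ds=\delta,$$
$$(we_s,Z_s)=0,\qquad (wZ_s,Z_s)=\mathbb E\big[w_1s(1+sT_1)\big].$$

*Proof:* Let $p_k=\mathbb E|X_k|^2$. Given $F$, the expectations of $|hX-\gamma_sZ_s|^2$, $\langle e_s,Z_s\rangle$ and $|Z_s|^2$, restricted to block $k$, are
$$\frac{|h_k|^2p_k+sdT_k^2}{(1+sT_k)^2},\qquad\frac{s|h_k|^2(p_k-dP)}{1+sT_k},\qquad s^2|h_k|^2p_k+sd .$$
These are affine in $p_k$, and the $F_k$ are identically distributed. After averaging and summing over $k$, we may therefore replace $p_k$ by $dP$. This gives all the identities except the second.

By orthogonality, $\|e_s\|^2=\kappa(sr^2P)/s-\|hX-\mathbb E[hX\mid F,Z_s]\|^2$. The first term integrates to $C(r^2P)$. By the I-MMSE relation [20], the second integrates to $I(X;Z_1\mid h)/N$. ∎

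The next lemma is a standard relaxation of the random-coding union bound; see [1, Thm. 1].

**Lemma 2.** *Consider $\ell$ uses of a memoryless channel, an input law, and a positive metric $q$. Let $\imath=\log\big(q(X,Y)/\mathbb E'q(X',Y)\big)$, where $\mathbb E'$ averages over an independent input $X'$. For every $\lambda$, there is a code of size $M$, with letters in the support of the input law, whose error probability under the product metric is at most $\Pr\{\sum_k\imath_k\le\log M+\lambda\}+e^{-\lambda}$.*

**Lemma 3.** *Let $d\ge3$, let $X$ be uniform on the sphere $|x|^2=dP$ in $\mathbb C^d$, and let $q=\exp(2\langle\mu x,y\rangle)$. Uniformly for $P$ in a compact subset of $(0,\infty)$, we have $\mathbb E\,\imath^2=O(d^2)$ and*
$$\frac{\mathbb E\,\imath}d\ge C(P)-\sigma^2P\Big(1-\frac{\kappa(2P)}2\Big)-O\Big(\sigma^3+\frac{\log d}d\Big).$$

On the sphere, this metric is equivalent to (2) for every $c$.

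*Proof:* The first claim follows from $|\imath|\le4|\mu||X||Y|$.

Let $\psi(w)=\max_{0\le t<1}\{2t\sqrt w+\log(1-t^2)\}$. Then $\psi'(w)=2/(1+\sqrt{1+4w})$. So $\psi$ is nonnegative and concave, and its first three derivatives are bounded.

The variable $t=|X'^{\mathsf H}y|/(|X'||y|)$ satisfies $1-t^2\sim\mathrm{Beta}(d-1,1)$. Hence $\mathbb E'(1-t^2)^{-(d-2)}=d-1$, and
$$\log\mathbb E'q(X',y)\le(d-2)\,\psi\Big(\frac{dP|\mu|^2|y|^2}{(d-2)^2}\Big)+\log(d-1).$$
Put $T=P|\mu|^2$ and $S=P|H|^2$. Jensen's inequality over the noise gives
$$\mathbb E\,\imath/d\ge2\,\mathbb ET-\mathbb E\psi\big(T(1+S)\big)-O(d^{-1}\log d).$$

At $w=T(1+T)$,
$$\psi=2T-\log(1+T),\qquad\psi'=\frac1{1+T},\qquad\psi''=-\frac1{(1+T)^2(1+2T)} .$$
Given $\mu$, the variable $S-T$ has mean $P\sigma^2$ and second moment $2TP\sigma^2+O(\sigma^4)$. Also, by (4), $\mathbb E\log(1+T)=C(P)-P\sigma^2\,\mathbb E(1+T)^{-2}+O(\sigma^4)$. Taylor's formula therefore gives a loss from $C(P)$ of
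$$P\sigma^2\,\mathbb E\Big[\frac1{(1+T)^2}+\frac T{1+T}-\frac{T^3}{(1+T)^2(1+2T)}\Big]=P\sigma^2\,\mathbb E\frac{1+T}{1+2T},$$
up to the stated error. The last expectation is $1-\kappa(2P)/2+O(\sigma^2)$. ∎

### B. Proof of Theorem 1 and Corollary 1

Fix the pilot observations. The set of outputs decoded as a given message is an intersection of open or closed half-spaces, so it is convex.

The gain $H'=2\mu-H$ has the same conditional law as $H$. Hence each of the outputs $HX+W$ and $H'X+W$ causes an error with probability $\epsilon$. If neither does, their midpoint $\mu X+W$ is decoded correctly. This proves the first statement.

The sum $\sum_k\jmath_k$ is the log-likelihood ratio of the coherent channel against the output law $\prod_k\mathcal{CN}(0,(1+P|\mu_k|^2)I)$. Under that law, the decoder is correct with probability $1/M$. Thus $1-2\epsilon\le\Pr\{\sum_k\jmath_k>\lambda\}+e^\lambda/M$, which is (5).

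For the corollary, the coherent channel with data power $P$ has capacity $C(r^2P)$ per data symbol. By concavity and (3),
$$\frac d{n_c}C(r^2P)\le C\Big(\frac{dr^2P}{n_c}\Big)\le C\Big(\Big(\rho-\frac{E_p}{n_c}\Big)\frac{E_p}{1+E_p}\Big)\le C(\rho_*).\tag{9}$$
The last step is a maximization over $E_p$.

For the lower bound, assume $\rho<1/4$. Take $n_p=1$, the maximizing $E_p$, and full power, so that $P\le2\rho$. Since $C(x)\ge x(1-x)$, the rate (6) gives $C_{\rm pat}\ge\rho_*(1-P)^2\ge(1-4\rho)\rho_*$. ∎

### C. Proof of Theorem 2

Fix one codebook, with average power $P\in\mathcal I$ and error probability $\epsilon$, and use the notation of Lemma 1. By Theorem 1 and Fano's inequality,
$$(1-2\epsilon)\log M\le N\big(C(r^2P)-\delta\big)+\log2 .$$
It therefore suffices to prove that, for small $\sigma$,
$$\delta\ge\sigma^2\Big(\frac{P-\kappa(P)}4-\zeta\Big)-K_c\sqrt\epsilon,\tag{10}$$
where $K_c$ does not depend on $\ell$ or on the codebook. We may assume that $\delta\le P\sigma^2$.

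Fix $\eta\in(0,1/8]$. Below, $K$ denotes constants that depend only on $\mathcal I$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\sigma\to0$. They may depend on $\mathcal I$ and $\eta$, but not on $d$, $\ell$ or the codebook.

By Lemma 1, we can choose $s\in[1-2\eta,1-\eta]$ such that
$$\|e_s\|^2\le\delta/\eta=O(\sigma^2).\tag{11}$$

**Step 1: Two channels.** Let $u_0,u_1,u_2\in\mathbb C^\ell$ have independent $\mathcal{CN}(0,r^2)$ entries, and let $F_k=(u_{0,k},u_{1,k},u_{2,k})$. Define $\varphi\in(0,\pi/2)$ by $\cos^2\varphi=r$, so that $\varphi^2=\sigma^2/2+O(\sigma^4)$. For $j=1,2$, put
$$h^{(j)}(\tau)=u_0\cos\tau+u_j\sin\tau\quad(0\le\tau\le\varphi),\qquad h^{(j)}=h^{(j)}(\varphi).$$
Each of these vectors has i.i.d. $\mathcal{CN}(0,r^2)$ entries, so Lemma 1 applies to each of them. Comparing covariances shows that
$$(H,\mu):=\big(h^{(1)}/r,\ h^{(2)}\big)\tag{12}$$
has the joint law of the fading and its estimate.

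We call a gain vector a *weight* if its entries have the form $w(F_k)$, with $|w|$ bounded by a fixed polynomial in $|u_{0,k}|,|u_{1,k}|,|u_{2,k}|$. We write $\Delta$ for the difference between the objects with superscripts $(1)$ and $(2)$.

**Step 2: Coupling the outputs at time $s$.** Fix $j$ and $F$. Write $h=h^{(j)}(\tau)$, and let a dot denote $\partial/\partial\tau$. Let $p_\tau$ be the density of $Z_s$ for the gains $h$, and write $m=m_s(h,z)$. Differentiating the Gaussian mixture gives
$$\dot p_\tau=-\operatorname{div}(p_\tau\,s\dot hm),\qquad p_\tau\,(z-shm)=-\tfrac s2\nabla p_\tau .$$
For a real gain vector $\omega$, multiplication by $i\omega$ is skew-symmetric, so $\operatorname{div}(i\omega\nabla p_\tau)=0$. Hence $p_\tau$ solves the continuity equation with velocity
$$v=s\dot hm-i\omega(z-shm),\qquad\text{where we choose }\omega=sP\operatorname{Im}(\dot hh^*).$$
The codebook is finite, so $v$ is smooth and globally Lipschitz in $z$. Its flow therefore carries $p_0$ to $p_\tau$.

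Draw $Z(0)$ from $p_0$, independently of $u_1,u_2$ given $u_0$. Run both flows from this one point. Given $F$, the result $Z^{(j)}(\tau)$ has density $p_\tau$.

Let $\alpha=\sqrt{s(1+sT)}$. Substituting $m=Ph^*z/(1+sT)+f_s$ into $v$ gives
$$v=\frac{\dot\alpha}\alpha z+s(\dot h+i\omega h)f_s,\qquad\text{so}\qquad\frac{\partial}{\partial\tau}\frac{Z^{(j)}(\tau)}{\alpha}=\frac{s(\dot h+i\omega h)}\alpha f_s .\tag{13}$$
The normalized output thus moves only through the nonlinear term.

We claim that $\|wf_s\|=o(1)$ for every weight $w$, uniformly in $\tau$. Fix $L>1$ and split the blocks into two classes.

- On blocks with $|h_k|\ge1/L$ and $\max_i|u_{i,k}|\le L$, the vector $wf_s$ is bounded by a constant depending on $L$ times $e_s$. By (11), these blocks contribute $o(1)$.
- On every block, the second moment of $f_s$ given $F$ is at most a fixed polynomial in $|h_k|$ times $\mathbb E|X_k|^2+d$. The remaining blocks therefore contribute an amount that tends to zero as $L\to\infty$, uniformly in the other parameters.

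This proves the claim.

Let $\beta=\gamma_s\alpha$. Superscripts $(0)$ and $(j)$ on $\alpha,\beta,\gamma$ refer to the gains $u_0$ and $h^{(j)}$. Put $G=Z(0)/\alpha^{(0)}$ and $Z_s^{(j)}=Z^{(j)}(\varphi)$. The coefficient of $f_s$ in the second formula of (13) is a weight. Integrating that formula and using the claim gives
$$Z_s^{(j)}=\alpha^{(j)}\big(G+D^{(j)}\big),\qquad\|wD^{(j)}\|=o(\sigma)\quad\text{for every weight }w.\tag{14}$$
The differences between the values of $\alpha$, $\beta$ or $\gamma_t$ at $u_0$, $h^{(1)}$ and $h^{(2)}$ are $\sigma$ times weights. By Lemma 1, $(wG,G)=\mathbb Ew_1$ for real weights $w$.

**Step 3: Coupling the outputs from time $s$ to time $1$.** Let $V$ be a further, independent complex Brownian motion. For $t\in[s,1]$, solve
$$\mathrm dZ_t^{(j)}=M_t^{(j)}\,\mathrm dt+\mathrm dV_t,\qquad M_t^{(j)}=h^{(j)}m_t\big(h^{(j)},Z_t^{(j)}\big),\tag{15}$$
with the same $V$ for both $j$. Given $F$, the drift is bounded and Lipschitz, so the strong solution is unique.

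By the innovations theorem [26, Ch. 7], the observation process $t\,h^{(j)}X+B_t$ solves the same equation with respect to some Brownian motion. So, given $F$, the process $Z^{(j)}$ has the law of that observation process. By the Markov property and the tower rule, $M^{(j)}$ is a martingale for the filtration generated by $F$, $G$ and $V$.

Draw a codeword $X^{(j)}$ from the posterior given $(h^{(j)},Z_1^{(j)})$, with independent randomness for $j=1,2$. Put $S^{(j)}=h^{(j)}X^{(j)}$. The construction has three properties.

1. Given $F$, the pair $(X^{(j)},Z_1^{(j)})$ has the law of $(X,h^{(j)}X+W)$.
2. The conditional mean of $S^{(j)}$ given $F$, $G$ and $V$ up to time $t$ is $M_t^{(j)}=\gamma_t^{(j)}Z_t^{(j)}+e_t^{(j)}$.
3. Given $(u_0,G,V)$, the objects with superscripts $(1)$ and $(2)$ are independent and identically distributed.

The noise cancels in the difference of the two equations (15). By property 2,
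$$(\Delta S,\Delta Z_1)=(\Delta M_s,\Delta Z_s)+A^2,\qquad A^2:=\int_s^1\|\Delta M_t\|^2\,\mathrm dt .\tag{16}$$

**Step 4: A consequence of reliable decoding.** Let $Y=Z_1^{(1)}+(1/r-1)S^{(1)}$. By (12) and property 1, the triple $(\mu,X^{(1)},Y)$ has the law of the estimate, the transmitted codeword and the channel output. Set
$$\Xi=|Y-c\mu X^{(1)}|^2-|Y-c\mu X^{(2)}|^2 .$$
If $\Xi>0$, the decoder errs, so $\Pr\{\Xi>0\}\le\epsilon$.

Each $X^{(j)}$ is independent of $F$ and has squared norm at most $N\max\mathcal I$. Hence $\mathbb E\,\Xi^2$ is at most $N^2$ times a constant depending on $c$ and $\mathcal I$. By the Cauchy–Schwarz inequality, $\mathbb E\,\Xi\le2cK_cN\sqrt\epsilon$ for a suitable $K_c$.

The terms $|c\mu X^{(1)}|^2$ and $|c\mu X^{(2)}|^2$ have equal means. We conclude that
$$(S^{(2)},Y)\le(\mu X^{(1)},Y)+K_c\sqrt\epsilon .$$
Now $(\mu X^{(1)},Y)=r^2P$ and $(S^{(1)},Y)=rP$, so $(\Delta S,Y)\ge r(1-r)P-K_c\sqrt\epsilon$. By the symmetry between the two copies, this reads
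$$\tfrac12(\Delta S,\Delta Z_1)+\Big(\frac1r-1\Big)\tfrac12\|\Delta S\|^2\ge r(1-r)P-K_c\sqrt\epsilon .\tag{17}$$

**Step 5: Three estimates.** We bound the left side of (17) from above.

*(i) The term at time $s$.* By (11) and (14),
$$(\Delta M_s,\Delta Z_s)=\big((\Delta\beta)G,(\Delta\alpha)G\big)+\big(\Delta e_s,(\Delta\alpha)G\big)+o(\sigma^2).$$
For each $j$, write $(\Delta\alpha)G=(\Delta\alpha/\alpha^{(j)})Z_s^{(j)}-(\Delta\alpha)D^{(j)}$. By Lemma 1, the first part is orthogonal to $e_s^{(j)}$. By (11) and (14), the second part contributes $o(\sigma^2)$. So $(\Delta M_s,\Delta Z_s)=\mathbb E[\Delta\alpha\,\Delta\beta]+o(\sigma^2)$, where the expectation refers to a single block.

With $x=sP|h|^2$, we have $\Delta\alpha\,\Delta\beta=\Delta\sqrt{1+x}\cdot\Delta\big(x/\sqrt{1+x}\big)$. The product of the derivatives of these two functions is $(2+x)/(4(1+x)^2)$. To leading order, $\mathbb E[(\Delta x)^2\mid u_0]=2\sigma^2sP\,x^{(0)}$, where $x^{(0)}=sP|u_0|^2$. Taylor's formula and (4) give
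$$\tfrac12(\Delta M_s,\Delta Z_s)=\frac{\sigma^2sP}4\,\mathbb E\Big[1-\frac1{(1+x^{(0)})^2}\Big]+o(\sigma^2)=\frac{\sigma^2}4\big(sP-\kappa(sP)\big)+o(\sigma^2).\tag{18}$$

*(ii) The integral.* Write
$$\Delta M_t=\Delta e_t+\gamma_t^{(1)}\Delta Z_t+(\Delta\gamma_t)Z_t^{(2)} .$$
By property 3, $(e_t^{(1)},e_t^{(2)})\ge0$. Hence $\int_s^1\|\Delta e_t\|^2\,\mathrm dt\le2\delta$ by Lemma 1. We also have $\gamma_t\le2$ and $\|(\Delta\gamma_t)Z_t^{(2)}\|\le K\sigma$. By (14) and (15),
$$\|\Delta Z_t\|\le K\sigma+o(\sigma)+\sqrt{2\eta}\,A .$$
The triangle inequality in $L^2([s,1])$ now gives $A\le\sqrt{2\delta}+K\sqrt\eta\,\sigma+o(\sigma)+4\eta A$. Since $\delta\le P\sigma^2$,
$$\tfrac12A^2\le\delta+K\sqrt\eta\,\sigma^2+o(\sigma^2).\tag{19}$$

*(iii) The distance between the signals.* By property 3, $\frac12\|\Delta S\|^2$ is the minimum mean-square error in estimating $S^{(1)}$ from $(u_0,G,V)$. Use the estimator $\beta^{(0)}G$. By (14), it differs from $\gamma_s^{(1)}Z_s^{(1)}$ by $O(\sigma)$ in norm. Lemma 1 then gives
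$$\tfrac12\|\Delta S\|^2\le\kappa(sP)/s+o(1).\tag{20}$$

Insert (16) and (18)–(20) into (17). Both $r(1-r)$ and $1/r-1$ equal $\sigma^2/2+O(\sigma^4)$, and $|1-s|\le2\eta$. Therefore
$$\delta\ge\sigma^2\Big(\frac P2-\frac{P-\kappa(P)}4-\frac{\kappa(P)}2-K\sqrt\eta-o(1)\Big)-K_c\sqrt\epsilon .$$
The first three terms in the bracket sum to $(P-\kappa(P))/4$. Choosing first $\eta$ and then $\sigma_0$ small proves (10). ∎

### D. Proof of Theorem 3

Write $\kappa=\kappa(\rho)$.

*Achievability.* Take $n_p=1$, shell codes at full power, and $E_p$ of order $\sqrt{n_c}$. By Lemmas 2 and 3,
$$C(\rho)-C_{\rm pat}\le\frac{\kappa E_p}{\rho n_c}+\frac{\rho\big(1-\kappa(2\rho)/2\big)}{E_p}+o(n_c^{-1/2}).$$
Minimizing over $E_p$ gives $\overline K$.

*Converse.* It suffices to consider parameters and achievable rates $R$ with $R\to C(\rho)$ as $n_c\to\infty$. For each $n_c$, pass to a subsequence of codes whose average data power converges to some $P$. Then $dP\le n_c\rho-E_p$.

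The bound (9) forces $\sigma\to0$, $E_p/n_c\to0$ and $dP/n_c\to\rho$. Since $t\mapsto tC(\rho/t)$ is strictly increasing, it also forces $d/n_c\to1$. Hence $P\to\rho$, and Theorem 2 applies on a fixed interval around $\rho$. Together with (9), it gives
$$R\le C\big((\rho-E_p/n_c)(1-\sigma^2)\big)-\sigma^2\Big(\frac{\rho-\kappa}4-o(1)\Big).$$
By concavity, $C(\rho')\le C(\rho)-(\kappa/\rho)(\rho-\rho')$. Therefore
$$C(\rho)-R\ge\frac{\kappa E_p}{\rho n_c}+\big(1-o(1)\big)\frac{\rho+3\kappa}{4E_p}\ge\frac{\underline K(\rho)-o(1)}{\sqrt{n_c}} .$$

*Noncoherent transmission.* Let $X$ be uniform on the sphere $|x|^2=n_c\rho$ in $\mathbb C^{n_c}$. Lemma 3 with $\sigma=0$ gives $I(X;Y\mid H)\ge n_cC(\rho)-O(\log n_c)$. Also $I(H;Y\mid X)=\log(1+n_c\rho)$. Hence
$$I(X;Y)\ge I(X;Y\mid H)-I(H;Y\mid X)\ge n_cC(\rho)-O(\log n_c).\tag{21}$$

*The ratio.* With $z=1/(1+\rho\Theta)$, we have $\overline K^2=\kappa\,\mathbb E[4/(2-z)]$ and $\underline K^2=\kappa\,\mathbb E[1+3z^2]$. On $[0,1]$,
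$$(2-z)(1+3z^2)\ge2-z+3z^2\ge23/12 .$$
So $\overline K^2/\underline K^2\le48/23<1.45^2$. As $\rho\to0$, both expectations tend to $4$. ∎

### E. Proof of Theorem 4

*Achievability.* For bounded $n_c$ the claims are trivial, because rates are nonnegative. If $\mathbb E\,\imath^2=O(n_c^2)$, then Lemma 2 and Chebyshev's inequality give a rate of at least $\mathbb E\,\imath/n_c-O(\ell^{-1/2})$.

For PAT, use Lemma 3 with $E_p=\sqrt{n_c}$. For noncoherent transmission, use shell inputs and $q=\exp\big(|x^{\mathsf H}y|^2/(1+n_c\rho)\big)$. This is the likelihood metric, so $\mathbb E\,\imath$ is the mutual information in (21). It also satisfies $|\imath|\le|Y|^2$, which gives the required second moment.

*Converse.* Apply (5) with $dP=n_c\rho-E_p$, so that $|X_k|^2\le dP$. Given $X$ and $\mu$, the $\jmath_k$ are independent, with variances at most $d$. As in (9), their means are at most
$$d\log(1+P|\mu_k|^2)\le n_c\log(1+\rho_*\Theta_k),\qquad\Theta_k=|\mu_k|^2/r^2 .$$
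By Cantelli's inequality, $\sum_k\jmath_k\le n_c\sum_k\log(1+\rho_*\Theta_k)+\sqrt n$ with conditional probability at least $1/2$.

For fixed $\rho$ and all $n_c\ge2$, the number $\rho_*$ lies in a compact subset of $(0,\infty)$. Hence
$$U=\ell^{-1/2}\sum_k\big(\log(1+\rho_*\Theta_k)-C(\rho_*)\big)$$
has mean zero, variance bounded below, and fourth moment bounded above. By Hölder's inequality, $\mathbb E\max\{-U,0\}=\frac12\mathbb E|U|$ is bounded below. The Paley–Zygmund inequality then gives an $a=a(\rho)>0$ such that $\Pr\{U\le-a\}\ge a$.

Take $\lambda=n\big(C(\rho_*)-a\ell^{-1/2}\big)+\sqrt n$ and $\epsilon_0=a/8$. Then (5) yields
$$R^*_{\rm pat}\le C(\rho_*)-a\ell^{-1/2}+n^{-1/2}+n^{-1}\log(4/a).$$
Since $\rho-\rho_*=2\rho/(1+\sqrt{1+n_c\rho})$, the difference $C(\rho)-C(\rho_*)$ is at least a constant times $n_c^{-1/2}$. The last two terms are negligible, because $n_c^{-1/2}+\ell^{-1/2}\ge2n^{-1/4}$. ∎

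### F. Proof of Theorem 5

Write $w(v)=1+|v|^2$ for $v\in\mathbb C^d$. Polar coordinates and the substitution $b=1/w$ give
$$\int_{\mathbb C^d}\frac{(\lambda e^{1-\lambda w})^d}{w}\,\mathrm dv=\frac{\pi^d}{d!}J_d(\lambda).\tag{22}$$

**Converse, for any decoder.** If $n_p\ge2$, the coherent capacity limits the rate per block to $(n_c-2)\log\rho+O(1)$. So let $n_p=1$. By Fano's inequality, it suffices to bound $I(X;Y\mid\mu)$ for one block.

Put $\Gamma=n_c\rho+1$ and $\lambda=(1+E_p)/\Gamma$. Then $\mathbb E|X|^2\le\Gamma(1-\lambda)$ and $\sigma^2=1/(\lambda\Gamma)$. The conditional differential entropy is
$$\mathsf h(Y\mid X,\mu)=d\log(\pi e)+\mathbb E\log(1+\sigma^2|X|^2).$$

Fix $t>0$ and let $g^2=|\mu|^2+\sigma^2+t$. Then $\mathbb E[|Y/g|^2\mid X]\le|X|^2+d/t$. We bound $\mathsf h(Y\mid\mu)$ by the cross-entropy with respect to the law under which $Y/g$ has density proportional to $e^{-d|x|^2/\Gamma}/(1+\sigma^2|x|^2)$. By (22), the normalizing constant is $\Gamma^de^{d(\lambda-1)}(\pi^d/d!)J_d(\lambda)$. Jensen's inequality, applied given $X$, yields
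$$I(X;Y\mid\mu)\le d\log\Gamma-d-\log d!+\log J_d(\lambda)+d\,\mathbb E\log g^2+\log\Big(1+\frac{\sigma^2d}t\Big)+\frac{d^2}{t\Gamma}.$$

Let $\rho\to\infty$. Along a subsequence where $E_p$ stays bounded, $\lambda\to0$ and $\log J_d(\lambda)\to-\infty$. Along a subsequence where $E_p\to\infty$, we have $\sigma\to0$ and $\mathbb E\log g^2\to\mathbb E\log(\Theta+t)$. Letting $t\to0$ and using $\mathbb E\log\Theta=-\gamma_{\mathrm E}$ proves the upper bound in (8).

**Achievability, with the decoder (2).** Take $n_p=1$ and $c=1/r^2$. The decoder then uses $\hat H=c\mu$, and $\hat H-H\sim\mathcal{CN}(0,1/E_p)$ is independent of $H$.

Let $\lambda$ maximize $J_d$, and let $U$ have density $f\propto e^{-d\lambda w}/w$. Put $\bar w=\mathbb Ew(U)$. From (22) and the inequality $\lambda\bar w-\log\bar w\ge1+\log\lambda$,
$$\mathsf h(U)-\mathbb E\log w(U)-d\log\bar w\ge\log(\pi^d/d!)-\Lambda_d .\tag{23}$$

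*Cubes.* By a cube we mean a product of $d$ equal closed squares in an orthonormal basis of $\mathbb C^d$ whose first vector is parallel to the center of the cube. By Vitali's covering theorem, finitely many disjoint, arbitrarily small cubes $Q_j$ cover all but an arbitrarily small part of any given ball.

Let $v_j$ be the center of $Q_j$, and let $p_j\propto f(v_j)\operatorname{vol}Q_j$ be probabilities. Let $\nu_{j,i}=1+\max_{v\in Q_j}|v_i|^2$, with coordinates taken in the basis of $Q_j$. For small cubes, $\nu_{j,1}$ is close to $w(v_j)$, and $\nu_{j,i}$ is close to $1$ for $i>1$. By convergence of Riemann sums, for any $\zeta>0$ we can fix the cubes so that
$$\sum_jp_j\log\frac{\operatorname{vol}Q_j}{p_j\prod_i\nu_{j,i}}\ge\mathsf h(U)-\mathbb E\log w(U)-\zeta,\qquad\sum_jp_j\max_{Q_j}w\le\bar w+\zeta .\tag{24}$$
The cubes do not depend on $\rho$. Let $\xi>0$ be the least distance between two of them, and set $E_p=n_c\rho/(\bar w+2\zeta)$.

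*The code.* One part of the message selects a pattern $(j_1,\dots,j_\ell)$ with composition $p$, up to rounding. Block $k$ is sent in $\sqrt{E_p}\,Q_{j_k}$, so (3) holds for large $\ell$. By the Gilbert–Varshamov argument, there is a $\tau>0$ and a set of patterns at mutual Hamming distance at least $\tau\ell$ whose rate is at least $-\sum_jp_j\log p_j-\zeta$.

For each pair $(j,i)$, a separate scalar code carries an independent part of the message. It fills the $i$th coordinate of the blocks with $j_k=j$.

*Errors within the correct pattern.* Among codewords with the correct pattern, (2) splits into one minimization for each pair $(j,i)$. Draw the corresponding scalar code uniformly on its square, which has area $a=E_p(\operatorname{vol}Q_j)^{1/d}$.

The residual $Y_i-\hat HX_i=W_i-(\hat H-H)X_i$ has mean square at most $\nu=\nu_{j,i}$. For $q=\exp(-|y-\hat Hx|^2/\nu)$, we have $\mathbb E'q\le\pi\nu/(a|\hat H|^2)$. Also $\mathbb E\log|\hat H|^2\ge-\gamma_{\mathrm E}$. By Lemma 2, every rate below $\log\big(a/(\pi e\nu)\big)-\gamma_{\mathrm E}$ is achievable. This threshold is positive for large $\rho$.

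*Errors in the pattern.* With probability tending to one as $\ell\to\infty$, two events hold:

- $|Y-\hat Hx|^2\le K\ell$, where $K$ does not depend on $\rho$;
- at most $\tau\ell/2$ blocks have $|\hat H_k|^2<\tau/4$.

Every codeword $x'$ with a different pattern then satisfies $|\hat H(x-x')|^2\ge\tau^2\xi^2E_p\ell/8$. For large $\rho$, this exceeds $4K\ell$. By the triangle inequality, $x'$ then has a larger metric in (2) than $x$.

Adding the rates and using (24), we obtain, for all large $\rho$,
$$n_cC_{\rm pat}\ge d\log\frac{n_c\rho}{\bar w+2\zeta}-d\log(\pi e)-d\gamma_{\mathrm E}+\mathsf h(U)-\mathbb E\log w(U)-2\zeta .$$
Since $\zeta$ is arbitrary, (23) gives the lower bound in (8). ∎
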